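\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{On the minimal indices of generic matrix pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that finding the minimal indices of a generic matrix pencil with prescribed zero entries is polynomial-time equivalent to Edmonds' problem on symbolic determinants. The same holds for the controllability indices of acyclic structured linear systems. The indices can depend on the characteristic of the field, but they are given by bipartite matchings once the entries are replaced by large blocks. This settles, up to Edmonds' problem, the question left by the work of Iwata and Shimizu, who determined their sum.
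\end{abstract}
\maketitle

\section{Introduction}

Suppose that some entries of a matrix pencil $P_0+sP_1$ are zero and that the others are independent indeterminates. One would like to read the Kronecker canonical form of the pencil from the positions of the zeros. For the Jordan blocks there are graph-theoretic descriptions, see R\"obenack and Reinschke \cite{RR}, van der Woude \cite{W} and Murota \cite{M}. For the singular part, Iwata and Shimizu \cite{IS} used bipartite matchings to determine the sum of the minimal column indices and the sum of the minimal row indices, and Iwata and Takamatsu \cite{IT} extended this to mixed pencils. The individual indices have remained undetermined. The situation in control theory is parallel, see \cite{DCW}. Lin \cite{Li} characterized the structured systems which are controllable and Hosoe \cite{Ho} found the sum of the controllability indices, but Poljak \cite{P} showed that the natural approach to the individual indices, in which one allows the parameters to vary with time, can give the wrong answer. In this paper we show that the individual indices are exactly as difficult to find as the rank of an arbitrary symbolic matrix.

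Let $K$ be a field. A \emph{pattern} consists of finite sets $R$ and $C$ and two subsets $E_0,E_1\subseteq R\times C$. Its \emph{generic pencil} is $P=P_0+sP_1$, where $P_i$ is the $R\times C$ matrix with indeterminates in the positions in $E_i$ and zeros elsewhere. All these indeterminates are distinct, and we work over the field that they generate over $K$. We only discuss minimal column indices, since one can transpose.

A \emph{structured system} is a finite directed graph without multiple arrows, whose vertices are divided into a set $V$ of states and a set $I$ of inputs, and in which no arrow ends at an input. Attaching an indeterminate to each arrow gives a $V\times V$ matrix $A$ and a $V\times I$ matrix $B$, the entry in position $(v,w)$ coming from the arrow $w\to v$. The \emph{controllability indices} are the minimal column indices of the pencil $[\,s1-A,\ -B\,]$, and they are the minimal column indices of the generic pencil of a pattern (Lemma~\ref{l:system}). The system is \emph{controllable} if $[B,AB,\dots,A^mB]$ has rank $|V|$ for some $m$.

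By a \emph{symbolic matrix} we mean a matrix, each of whose entries is zero or one of the indeterminates $y_1,\dots,y_r$. Here repetitions are allowed. The corank of a square matrix is the dimension of its kernel. Our main result is as follows.

\begin{thm}\label{t:main}
Let $L$ be an $n\times n$ symbolic matrix in $r$ indeterminates, and set $m=2n^2+1$ and $k=3n^2+r+7$. One can construct in polynomial time an acyclic structured system with $k$ inputs and $k(m+1)$ states which has the following properties over every field $K$.
\begin{itemize}
\item[(1)] It is controllable, so the average of its controllability indices is $m+1$.
\item[(2)] Every controllability index is at least $m$.
\item[(3)] The number of controllability indices equal to $m$ is $\corank L$.
\end{itemize}
In particular the controllability indices are all equal if and only if $\det L\neq 0$.
\end{thm}

The point is that a pattern has no means of making two of its entries equal. We obtain the repetitions in $L$ from the fact that an arrow has the same weight at all times. The remaining weights are used in such a way that they only rescale the rows and columns of $L$.

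\emph{Edmonds' problem} \cite{E} is to decide whether a square symbolic matrix has non-zero determinant. One gets an equivalent problem if arbitrary affine-linear forms with integer coefficients are allowed as entries (Lemma~\ref{l:linear}). It has an efficient randomized solution \cite{Lo}, but no deterministic polynomial-time algorithm is known.

\begin{thm}\label{t:equiv}
Over any field $K$, the following problems are equivalent under polynomial-time many-one reductions.
\begin{itemize}
\item[(a)] Edmonds' problem.
\item[(b)] Given a pattern and an integer $m\ge0$, decide whether all minimal column indices of its generic pencil exceed $m$.
\item[(c)] Given a structured system and an integer $m\ge0$, decide whether $[B,AB,\dots,A^mB]$ has rank $|V|$.
\end{itemize}
The problem of listing all minimal indices of a generic pencil is equivalent to these under polynomial-time Turing reductions. All this remains true if one only allows acyclic controllable structured systems and their patterns.
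\end{thm}

Thus we do not give a combinatorial algorithm for the indices, and we do not prove that there is none. What we prove is that one exists precisely if Edmonds' problem can be solved deterministically in polynomial time. Even a good characterization, such as a min-max formula with efficiently checkable terms, would have strong consequences, by a theorem of Kabanets and Impagliazzo \cite{KI}.

\begin{cor}\label{c:ki}
Let $K$ have characteristic zero. If problem \textup{(b)} or \textup{(c)} is in $\mathsf{coNP}$, then either $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$ or the permanent has no arithmetic formulas of polynomial size over $\Q$.
\end{cor}

There is also an unconditional obstruction. A formula in terms of paths or matchings, like those in \cite{Ho} and \cite{IS}, makes no reference to the field. Let us call a prime $p$ \emph{bad} for a pattern if the minimal column indices in characteristic $p$ differ from those in characteristic zero.

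\begin{thm}\label{t:char}
Every pattern has only finitely many bad primes. For any integer $g\ge2$ there is an acyclic controllable structured system, of size polynomial in $\log g$, whose bad primes are exactly the prime divisors of $g$.
\end{thm}

These difficulties disappear if the entries are replaced by large blocks. Given a pattern and $d\ge1$, let $P^{(d)}$ be the pencil obtained from its generic pencil by replacing each indeterminate by a $d\times d$ matrix of new indeterminates, and each zero by a zero block. Let $G_m$ be the bipartite graph on the sets $R\times\{0,\dots,m+1\}$ and $C\times\{0,\dots,m\}$ in which $(a,t+i)$ is joined to $(c,t)$ whenever $(a,c)\in E_i$. Let $\lambda_m$ be the number of vertices in the second set which are missed by a maximum matching, and put $\lambda_{-1}=\lambda_{-2}=0$.

\begin{thm}\label{t:blocks}
If $d>|R|$, then over any field all minimal column indices of $P^{(d)}$ are at most $|R|$, and for $0\le m\le|R|$ the index $m$ occurs exactly
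\[
d\,(\lambda_m-2\lambda_{m-1}+\lambda_{m-2})
\]
times.
\end{thm}

The graph $G_m$ describes time-varying parameters, so this says that the time-varying answer is the correct one for large blocks. It is an instance of the passage from commutative to non-commutative rank studied in \cite{DM} and \cite{IQS}, but we give a direct proof.

\section{Pencils, systems and symbolic matrices}

In this section we collect some standard facts in the form in which we use them.

\subsection*{Minimal indices}
Let $P=P_0+sP_1$ be an $R\times C$ pencil over a field $F$. The kernel of $P$ on $F[s]^C$ is a free $F[s]$-module of rank $k=|C|-\rank P$. The degrees $\ep_1,\dots,\ep_k$ of the elements of a minimal basis are the minimal column indices, and their sum is at most $\rank P$. We define
\[
\kappa_m(P)=\dim_F\{x\in F[s]^C : Px=0,\ \deg x\le m\}.
\]
By \cite[Chapter XII]{G} or \cite{F} one has
\begin{equation}\label{e:kappa}
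\kappa_m(P)=\sum_{i=1}^k\max(0,m+1-\ep_i).
\end{equation}
Thus $\kappa_m-\kappa_{m-1}$ is the number of indices which are at most $m$. The indices are unchanged by extending the field, and by multiplying $P$ on either side by an invertible constant matrix.

Let $T_m(P)$ be the matrix of multiplication by $P$ on vectors of degree at most $m$. Its rows are indexed by $R\times\{0,\dots,m+1\}$ and its columns by $C\times\{0,\dots,m\}$. The entry in position $((a,t+i),(c,t))$ is $(P_i)_{ac}$ for $i=0,1$, and the other entries are zero. Clearly
\begin{equation}\label{e:toeplitz}
\kappa_m(P)=(m+1)|C|-\rank T_m(P).
\end{equation}
If $P$ is the generic pencil of a pattern, then $T_m(P)$ is a symbolic matrix, and its non-zero entries correspond to the edges of $G_m$.

\subsection*{Structured systems}
Consider a structured system with matrices $A$ and $B$, and let $P=[\,s1-A,\ -B\,]$. This pencil has rank $|V|$, so there are $|I|$ controllability indices. Its kernel consists of the pairs $(x,u)\in F[s]^V\times F[s]^I$ with
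\begin{equation}\label{e:state}
sx=Ax+Bu.
\end{equation}

\begin{lem}\label{l:system}\
\begin{itemize}
\item[(1)] The controllability indices are the minimal column indices of the generic pencil of a pattern with $R=V$ and $C=V\sqcup I$.
\item[(2)] If $(x,u)$ satisfies \eqref{e:state} and $x\neq0$, then $\deg x<\deg u$.
\item[(3)] We have $\kappa_m(P)=(m+1)|I|-\rank[B,AB,\dots,A^mB]$.
\item[(4)] If the system is controllable, then the sum of its indices is $|V|$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Multiply each row of $P$ by a new indeterminate. The non-zero coefficients of the resulting pencil are algebraically independent.

(2) The degree of $(s1-A)x$ is $\deg x+1$.

(3) If $u=\sum_{j=0}^m u_js^j$, then on dividing $Bu$ on the left by $s1-A$ one obtains the remainder $\sum_j A^jBu_j$. Thus \eqref{e:state} has a polynomial solution $x$ if and only if this remainder vanishes. The solution is then unique, and it has degree less than $m$ by (2).

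(4) Compare (3) with \eqref{e:kappa} for large $m$.
\end{proof}

\subsection*{Symbolic matrices}
The following is a version of Valiant's construction \cite{V}.

\begin{lem}\label{l:linear}
Let $M$ be a square matrix whose entries are affine-linear forms in $x_1,\dots,x_r$ with integer coefficients, written in binary. One can construct in polynomial time a square symbolic matrix $L$ with $\corank L=\corank M$ over every field.
\end{lem}

\begin{proof}
We build an acyclic directed graph with a source for each row of $M$, a sink for each column, and a set $Z$ of inner vertices. Write each entry $M_{ij}$ as a sum of terms $\pm2^bz$ with $z\in\{1,x_1,\dots,x_r\}$, using the binary expansions of its coefficients. For each term we connect $i$ to $j$ through new inner vertices as follows. First comes an arrow with label $z$, then $b$ successive diamonds, each consisting of two parallel paths of length two, and then a path to $j$ of length one if the sign is negative and of length two if it is positive. All arrows except the first have label $1$. This gives $2^b$ paths, and the sign of the term is $-1$ raised to the number of inner vertices on any one of them.

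Let $U$, $N$ and $W$ be the matrices of labels of the arrows from the sources to $Z$, within $Z$, and from $Z$ to the sinks. Then $N$ is nilpotent and
\[
-U(1+N)^{-1}W=\sum_{h\ge0}(-1)^{h+1}UN^hW=M .
\]
So $M$ is a Schur complement in the matrix
$\left(\begin{smallmatrix}0&U\\ W&1+N\end{smallmatrix}\right)$,
and the two have the same corank. The entries of the latter are in $\{0,1,x_1,\dots,x_r\}$. Multiplying it by a new indeterminate $y_0$ and putting $y_l=y_0x_l$ gives $L$.
\end{proof}

\begin{lem}\label{l:border}
Given a rectangular symbolic matrix $M$ and an integer $\rho$, one can construct in polynomial time a square symbolic matrix which is invertible if and only if $\rank M\ge\rho$.
\end{lem}

\begin{proof}
Say $M$ has size $a\times b$. We may suppose that $0<\rho\le\min(a,b)$. Take $\left(\begin{smallmatrix}M&Y\\ Z&0\end{smallmatrix}\right)$, where $Y$ and $Z$ are matrices of new indeterminates, of sizes $a\times(a-\rho)$ and $(b-\rho)\times b$. It is invertible if and only if $M$ induces an isomorphism from the kernel of $Z$ to the cokernel of $Y$. These are a generic subspace and a generic quotient space of dimension $\rho$, so this happens if and only if $\rank M\ge\rho$.
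\end{proof}

\section{Three polynomial congruences}

We pass from a symbolic matrix to a structured system in two steps. The intermediate object is of the following kind.

\begin{dfn}
A \emph{sparse system} of length $N$, with $p$ congruences and $q$ unknowns, is given by subsets $D_{ij}$ and $S_j$ of $\{0,\dots,N-1\}$ for $1\le i\le p$ and $1\le j\le q$. Let $F$ be a field containing elements $t_{ije}$, for $e\in D_{ij}$, which are algebraically independent over $K$, and put
\[
f_{ij}=\sum_{e\in D_{ij}}t_{ije}s^e .
\]
A \emph{solution} is a tuple of polynomials $X_1,\dots,X_q\in F[s]$, where $X_j$ only involves the powers $s^e$ with $e\in S_j$, such that
\[
\sum_{j=1}^q f_{ij}X_j\equiv0 \pmod{s^N}\qquad(1\le i\le p).
\]
The system is \emph{square} if $\sum_j|S_j|=pN$.
\end{dfn}

The dimension of the space of solutions does not depend on the choice of $F$ and the $t_{ije}$. Note that there are no constants in a sparse system, and that no coefficient is used twice.

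\begin{pro}\label{p:sparse}
Let $L$ be an $n\times n$ symbolic matrix in $r$ indeterminates. One can construct in polynomial time a square sparse system of length $N=n^2$, with $3$ congruences and $r+4$ unknowns, whose space of solutions has dimension $\corank L$ over every field.
\end{pro}

\begin{proof}
We index the rows and columns of $L$ by $0,\dots,n-1$. As in Kronecker's substitution, we associate to the position $(i,j)$ the exponent $i+nj$. This is a bijection onto $\{0,\dots,N-1\}$. Write $L_{ij}=y_{\ell(i,j)}$, with the convention that $y_0=0$.

The unknowns are $\gamma,z_0,\dots,z_r,w,v$, and their sets of exponents are
\[
\begin{aligned}
S_\gamma&=\{nj:0\le j<n\}, & S_{z_l}&=\{i+nj:\ell(i,j)=l\},\\
S_w&=\{0,\dots,N-1\}, & S_v&=\{0,\dots,N-n-1\}.
\end{aligned}
\]
The sets $S_{z_l}$ partition $\{0,\dots,N-1\}$, so altogether there are $n+N+N+(N-n)=3N$ exponents. Let $a_i,b_j,f_l,g_l,h,c$ be independent indeterminates and put
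\[
a=\sum_{i=0}^{n-1}a_is^i,\qquad b=\sum_{j=0}^{n-1}b_js^{n(n-1-j)} .
\]
The congruences modulo $s^N$ are
\begin{align}
a\gamma+\sum_{l=0}^r f_lz_l&\equiv0,\label{e:one}\\
\sum_{l=1}^r g_lz_l+hw&\equiv0,\label{e:two}\\
bw+cv&\equiv0.\label{e:three}
\end{align}
This is a square sparse system.

Let $\gamma=\sum_j\gamma_js^{nj}$ be given. The coefficient of $s^{i+nj}$ in $a\gamma$ is $a_i\gamma_j$, and among the $z_l$ only the one with $l=\ell(i,j)$ involves this power. Thus \eqref{e:one} has a unique solution for the $z_l$, and the coefficient of $s^{i+nj}$ in $z_{\ell(i,j)}$ is $-a_i\gamma_j/f_{\ell(i,j)}$. Put $\eta_0=0$ and $\eta_l=g_l/f_l$ for $l\ge1$. Then \eqref{e:two} has a unique solution $w=\sum_e w_es^e$, namely
\[
w_{i+nj}=h^{-1}a_i\,\eta_{\ell(i,j)}\,\gamma_j .
\]
In \eqref{e:three}, the coefficients of $s^e$ with $e<N-n$ determine $v$ and impose no condition. It remains to consider the exponents $N-n+i$ with $0\le i<n$. For $0\le i',j',j<n$ we have
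\[
n(n-1-j)+(i'+nj')=N-n+i
\]
if and only if $i'=i$ and $j'=j$. So the remaining conditions are
\[
0=\sum_j b_jw_{i+nj}=h^{-1}a_i\sum_j\eta_{\ell(i,j)}\,b_j\gamma_j\qquad(0\le i<n).
\]
They say that the vector $(b_j\gamma_j)_j$ is in the kernel of the matrix obtained from $L$ by substituting $\eta_l$ for $y_l$. Since $\eta_1,\dots,\eta_r$ are algebraically independent, this kernel has dimension $\corank L$.
\end{proof}

\section{The structured system}

A \emph{chain} of length $\ell$ in a structured system is a path which starts at an input and passes through $\ell$ states. We number these states $1,\dots,\ell$.

\subsection*{The construction}
Fix a square sparse system of length $N$ with $p$ congruences and $q$ unknowns, and set $m=2N+1$. We take the disjoint union of the following chains.
\begin{itemize}
\item[(i)] A chain $\Gamma_{je}$ of length $m$, for each $j$ and each $e\in S_j$.
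\item[(ii)] A chain $\Delta_j$ of length $m+1$, for each $j$.
\item[(iii)] A chain $\Theta_i$ of length $m+1+N$, for each $i$.
\end{itemize}
For $0\le e<N$ put $\pi(e)=m+2-N+e$, so that $1\le\pi(e)\le m+1$. We add the following \emph{cross arrows}.
\begin{itemize}
\item[(iv)] For $e\in S_j$, an arrow from state $1$ of $\Gamma_{je}$ to state $\pi(e)$ of $\Delta_j$.
\item[(v)] For $e\in D_{ij}$, an arrow from state $m+1$ of $\Delta_j$ to state $\pi(e)$ of $\Theta_i$.
\end{itemize}
The resulting graph is acyclic. Since the sparse system is square, the number of inputs is $k=pN+q+p$ and the number of states is
\[
pNm+q(m+1)+p(m+1+N)=k(m+1).
\]

\begin{pro}\label{p:system}
This structured system is controllable. Its pencil $P$ has $\kappa_{m-1}(P)=0$, and $\kappa_m(P)$ is the dimension of the space of solutions of the sparse system.
\end{pro}

\begin{proof}
If we specialize the weights of the cross arrows to $0$ and the other weights to $1$, then the non-zero columns of the matrices $A^jB$ are the standard basis vectors. Thus the system is controllable.

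Now consider generic weights. By rescaling the states we may suppose that the arrows in the chains have weight $1$. This multiplies the weight of each cross arrow by a Laurent monomial in the old weights on the chains, so the new weights of the cross arrows are still algebraically independent. Denote them by $t_{je}$ in case (iv) and by $t_{ije}$ in case (v). We use the latter to define the polynomials $f_{ij}$.

Fix polynomials of degree at most $m$ at all inputs. Since the graph is acyclic, \eqref{e:state} has a unique solution $x$ in Laurent polynomials. By Lemma~\ref{l:system}(2), $\kappa_m(P)$ is the dimension of the space of those choices at the inputs for which $x$ is polynomial.

Consider one chain, with the polynomial $u=x_0$ at its input and with $x_1,\dots,x_\ell$ at its states. Let $\sigma_h$ be the sum of the contributions of the cross arrows ending at state $h$. Then \eqref{e:state} says that $sx_h=x_{h-1}+\sigma_h$, so
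\begin{equation}\label{e:chain}
s^hx_h=u+\sum_{h'\le h}s^{h'-1}\sigma_{h'}\qquad(1\le h\le\ell).
\end{equation}
We treat the three types of chain in turn.

On $\Gamma_{je}$ all $\sigma_h$ vanish and $\ell=m$. So the $x_h$ are polynomials if and only if $u=c_{je}s^m$ for a constant $c_{je}$. In this case $x_1=c_{je}s^{2N}$. Suppose that this holds for all $j$ and $e$, and put
\[
X_j=\sum_{e\in S_j}t_{je}c_{je}s^e .
\]

On $\Delta_j$ the non-zero terms in the sum in \eqref{e:chain} are among the
\[
s^{\pi(e)-1}\,t_{je}c_{je}s^{2N}=s^{m+1+N}\,t_{je}c_{je}s^e\qquad(e\in S_j).
\]
They are all divisible by $s^{m+1}$. So $x_1,\dots,x_{m+1}$ are polynomials if and only if $u$ is divisible by $s^{m+1}$, which means that $u=0$. In this case $x_{m+1}=s^NX_j$. Suppose that this holds for all $j$.

On $\Theta_i$ the cross arrow given by $e\in D_{ij}$ contributes
\[
s^{\pi(e)-1}\,t_{ije}s^NX_j=s^{m+1}\,t_{ije}s^eX_j
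\]
to the sum in \eqref{e:chain}. As before, $x_1,\dots,x_{m+1}$ are polynomials if and only if $u=0$. Then, for $m+1\le h\le m+1+N$, we have
\[
s^{h-m-1}x_h=\sum_jf_{ij}X_j .
\]
So these $x_h$ are polynomials if and only if $\sum_jf_{ij}X_j\equiv0\pmod{s^N}$.

Since the $t_{je}$ are non-zero, sending $(x,u)$ to $(X_1,\dots,X_q)$ is therefore an isomorphism from the space of kernel vectors of degree at most $m$ to the space of solutions of the sparse system. A non-zero kernel vector in this space has some $c_{je}\neq0$, so its degree is exactly $m$. Hence $\kappa_{m-1}(P)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply the construction to the sparse system of Proposition~\ref{p:sparse}. Then $N=n^2$, $p=3$ and $q=r+4$, which gives the stated values of $m$ and $k$. The graph does not depend on the field. Part (1) follows from Proposition~\ref{p:system} and Lemma~\ref{l:system}(4). By \eqref{e:kappa}, the equation $\kappa_{m-1}=0$ gives (2), and then $\kappa_m$ is the number of indices equal to $m$, giving (3).

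If $\det L\ne0$, then all indices are at least their average $m+1$, so they are all equal to it. Otherwise one of them is $m$, so another is at least $m+2$.
\end{proof}

\section{Applications}

\subsection*{Equivalence with Edmonds' problem}

\begin{proof}[Proof of Theorem~\ref{t:equiv}]
Given $L$, take the system and the integer $m$ of Theorem~\ref{t:main}. Its indices all exceed $m$ if and only if $\det L\neq0$, so (a) reduces to (b) by Lemma~\ref{l:system}(1). Moreover $[B,AB,\dots,A^mB]$ is a square matrix, and by Lemma~\ref{l:system}(3) its corank is $\kappa_m=\corank L$. So (a) reduces to (c). These reductions only use acyclic controllable systems.

For the converse, note that the minimal column indices of an $R\times C$ pencil are at most $|R|$, and that the rank of $[B,AB,\dots,A^mB]$ is constant for $m\ge|V|$. So we may suppose that $m\le|R|$ in (b) and $m\le|V|$ in (c). By \eqref{e:kappa} and \eqref{e:toeplitz}, problem (b) asks whether $\rank T_m(P)\ge(m+1)|C|$. If $P$ is the generic pencil associated to a structured system, then by \eqref{e:toeplitz} and Lemma~\ref{l:system} we have
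\[
\rank T_m(P)=(m+1)|V|+\rank[B,AB,\dots,A^mB].
\]
So problem (c) asks whether $\rank T_m(P)\ge(m+2)|V|$. Both reduce to (a) by Lemma~\ref{l:border}.

Finally, the list of indices answers (b). Conversely, with an oracle for (a), Lemma~\ref{l:border} allows one to find $\kappa_m(P)$ for $0\le m\le|R|$, and these numbers determine the indices by \eqref{e:kappa}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ki}]
By Theorem~\ref{t:equiv} and Lemma~\ref{l:linear}, the hypothesis implies that the set of square matrices of integral affine-linear forms with determinant zero is in $\mathsf{NP}$. By \cite{V}, so is the set of arithmetic formulas over $\Z$ which compute the zero polynomial. Kabanets and Impagliazzo \cite[\S4]{KI} prove that if this identity test can be done in nondeterministic subexponential time, then either $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$ or the permanent has no arithmetic formulas of polynomial size over $\Q$.
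\end{proof}

\subsection*{Dependence on the characteristic}

\begin{proof}[Proof of Theorem~\ref{t:char}]
The minimal column indices are determined by the ranks of the finitely many matrices $T_m(P)$ with $m\le|R|$. Their minors are polynomials over $\Z$, and a non-zero such polynomial remains non-zero modulo all but finitely many primes. So there are only finitely many bad primes.

Now apply Lemma~\ref{l:linear} to the $1\times1$ matrix $(g)$. We get a symbolic matrix $L$, of size polynomial in $\log g$, which is singular over $K$ if and only if $g=0$ in $K$. For the system associated to $L$ by Theorem~\ref{t:main}, all indices are $m+1$ if $g\neq0$ in $K$, and otherwise one of them is $m$.
\end{proof}

\section{Patterns with large blocks}

Fix a pattern, and let $\nu_m$ be the size of a maximum matching in $G_m$, so that $\lambda_m=(m+1)|C|-\nu_m$. We use two classical facts, see \cite{E} or \cite{M}. In a bipartite graph the size of a maximum matching is the least size of a vertex cover. If the non-zero entries of a matrix are distinct indeterminates, then its rank is the size of a maximum matching in its bipartite graph.

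The next proof uses the familiar device of writing a periodic system as a larger time-invariant one.

\begin{lem}\label{l:blocks}
If $d>m$, then $\kappa_m(P^{(d)})=d\lambda_m$.
\end{lem}

\begin{proof}
By \eqref{e:toeplitz} we need to show that $T_m(P^{(d)})$ has rank $d\nu_m$. A vertex cover of $G_m$ of size $\nu_m$ gives $d\nu_m$ rows and columns which contain all non-zero entries. So the rank is at most $d\nu_m$.

For the other inequality we specialize. Index the rows and columns of each block by $\Z/d\Z$. For $(a,c)\in E_i$, take the corresponding block of the coefficient of $s^i$ to have an indeterminate $\alpha_{aci\tau}$ in position $(\tau+i,\tau)$ for each $\tau\in\Z/d\Z$, and zeros elsewhere. In the specialization of $T_m(P^{(d)})$, the column $(c,t,\tau)$ then has the entries $\alpha_{aci\tau}$ in the rows $(a,t+i,\tau+i)$, and no other non-zero entries.

It follows that this matrix is a direct sum of $d$ matrices, one for each value $\theta$ of the last index minus the middle one in $\Z/d\Z$. Each summand has bipartite graph $G_m$, and its entry on the edge from $(c,t)$ to $(a,t+i)$ is $\alpha_{aci\tau}$ with $\tau=\theta+t$. Since $0\le t\le m<d$, different edges carry different indeterminates. So each summand has rank $\nu_m$.
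\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:blocks}]
Put $h=|R|$, and let $k_m$ be the number of minimal column indices of $P^{(d)}$ which are at most $m$. By \eqref{e:kappa} and Lemma~\ref{l:blocks} we have
\[
k_m=d(\lambda_m-\lambda_{m-1})\qquad(0\le m\le h).
\]
This gives the stated multiplicities. It remains to show that $k_h$ is the total number $k$ of indices.

Let $R_0\sqcup C_0$ be a smallest vertex cover of the bipartite graph with edges $E_0\cup E_1$, and let $\rho$ be its size. The pencil $P^{(d)}$ has rank $d\rho$. Indeed the cover gives the upper bound, and it is attained by specializing the blocks along a maximum matching to identity matrices and the others to zero. Thus $k=d(|C|-\rho)$.

The sets $R_0\times\{0,\dots,h+1\}$ and $C_0\times\{0,\dots,h\}$ form a vertex cover of $G_h$, so $\nu_h\le(h+1)\rho+|R_0|$. Therefore
\[
k_0+\dots+k_h=d\lambda_h\ge(h+1)k-d|R_0|\ge(h+1)k-dh .
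\]
The numbers $k_0\le\dots\le k_h\le k$ are all divisible by $d$. If $k_h<k$, then the left hand side is at most $(h+1)(k-d)$, a contradiction.
\end{proof}

\section{Examples}

We finish by working out what Theorem~\ref{t:main} gives for some particular matrices $L$.

\subsection{A repeated entry.}
Let $L=\left(\begin{smallmatrix}y&y\\ y&y\end{smallmatrix}\right)$. Then $m=9$, and the system has $20$ inputs and $200$ states. Exactly one index is $9$. The other $19$ are at least $10$ and have sum $191$. So over any field the indices are $9$, then $10$ with multiplicity $18$, and $11$. If instead the four entries of $L$ are distinct indeterminates, then there are $23$ inputs and all indices are $10$.

\subsection{Characteristic two.}
Let
\[
L=\begin{pmatrix}0&y&y\\ y&0&y\\ y&y&0\end{pmatrix},
\]
so $\det L=2y^3$. Then $m=19$, and the system has $35$ inputs and $700$ states. In characteristic different from $2$ all indices are $20$. In characteristic $2$ they are $19$, then $20$ with multiplicity $33$, and $21$.

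For the pattern of this system, $T_{19}(P)$ has independent columns in characteristic zero, so $\lambda_{19}=0$. By Lemma~\ref{l:blocks}, the index $19$ disappears in characteristic $2$ when one passes to blocks of size $d\ge20$. In particular the conclusion of Theorem~\ref{t:blocks} fails for $d=1$.

\subsection{Matchings in arbitrary graphs.}
Let $M$ be the Tutte matrix of a finite simple graph, so the generic skew-symmetric matrix with zeros outside the positions of the edges. Its corank is the number of vertices missed by a maximum matching \cite{Lo}. Applying Lemma~\ref{l:linear} and then Theorem~\ref{t:main}, this number becomes the multiplicity of $m$ as a controllability index of an acyclic structured system. Thus any formula for the controllability indices contains a formula for the matching number of a non-bipartite graph.

\subsection{Few inputs.}
With one input there is only one index, and it is given by Hosoe's theorem \cite{Ho}. In Theorem~\ref{t:main} the number of inputs grows with $L$. We do not know whether the problem remains equivalent to Edmonds' problem for some fixed number of inputs.

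\begin{thebibliography}{99}

\bibitem{DM} H. Derksen and V. Makam, \emph{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. \textbf{310} (2017), 44--63.

\bibitem{DCW} J.-M. Dion, C. Commault and J. van der Woude, \emph{Generic properties and control of linear structured systems: a survey}, Automatica \textbf{39} (2003), 1125--1144.

\bibitem{E} J. Edmonds, \emph{Systems of distinct representatives and linear algebra}, J. Res. Nat. Bur. Standards Sect. B \textbf{71B} (1967), 241--245.

\bibitem{F} G. D. Forney, \emph{Minimal bases of rational vector spaces, with applications to multivariable linear systems}, SIAM J. Control \textbf{13} (1975), 493--520.

\bibitem{G} F. R. Gantmacher, \emph{The theory of matrices}, Vol. 2, Chelsea, New York, 1959.

\bibitem{Ho} S. Hosoe, \emph{Determination of generic dimensions of controllable subspaces and its application}, IEEE Trans. Automat. Control \textbf{25} (1980), 1192--1196.

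\bibitem{IQS} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, \emph{Non-commutative Edmonds' problem and matrix semi-invariants}, Comput. Complexity \textbf{26} (2017), 717--763.

\bibitem{IS} S. Iwata and R. Shimizu, \emph{Combinatorial analysis of singular matrix pencils}, SIAM J. Matrix Anal. Appl. \textbf{29} (2007), 245--259.

\bibitem{IT} S. Iwata and M. Takamatsu, \emph{On the Kronecker canonical form of singular mixed matrix pencils}, SIAM J. Control Optim. \textbf{55} (2017), 2134--2150.

\bibitem{KI} V. Kabanets and R. Impagliazzo, \emph{Derandomizing polynomial identity tests means proving circuit lower bounds}, Comput. Complexity \textbf{13} (2004), 1--46.

\bibitem{Li} C.-T. Lin, \emph{Structural controllability}, IEEE Trans. Automat. Control \textbf{19} (1974), 201--208.

\bibitem{Lo} L. Lov\'asz, \emph{On determinants, matchings, and random algorithms}, in: Fundamentals of Computation Theory, Akademie-Verlag, Berlin, 1979, 565--574.

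\bibitem{M} K. Murota, \emph{Matrices and matroids for systems analysis}, Springer, Berlin, 2000.

\bibitem{P} S. Poljak, \emph{On the gap between the structural controllability of time-varying and time-invariant systems}, IEEE Trans. Automat. Control \textbf{37} (1992), 1961--1965.

\bibitem{RR} K. R\"obenack and K. J. Reinschke, \emph{Digraph-based determination of Jordan block size structure of singular matrix pencils}, Linear Algebra Appl. \textbf{275--276} (1998), 495--507.

\bibitem{V} L. G. Valiant, \emph{Completeness classes in algebra}, in: Proc. 11th ACM Symposium on Theory of Computing, 1979, 249--261.

\bibitem{W} J. W. van der Woude, \emph{The generic canonical form of a regular structured matrix pencil}, Linear Algebra Appl. \textbf{353} (2002), 267--288.

\end{thebibliography}

\end{document}
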